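\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\mis}{\mathrm{MIS}}
\newcommand{\fm}{f_{\max}}
\newcommand{\ex}{\mathrm{ex}}

\title{Maximal progression-free sets are exponentially rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron and Erd\H{o}s asked whether maximal sum-free subsets of $\{1,\dots,n\}$ are exponentially rarer than sum-free subsets. We prove an inequality that answers questions of this kind without any knowledge of the extremal sets. If a hypergraph with edges of size at most $k$ has $i$ independent sets and $\mu\ge1$ maximal independent sets of size $m$, then $i^{1/m}\ge \mu^{1/m}+1/(k-1)$. This is sharp for graphs, and the constant is within a factor $e$ of optimal for every $k$. We deduce that, for every $k\ge3$ and all large $n$, maximal sets without $k$-term arithmetic progressions form a proportion at most $2^{-cr_k(n)}$ of all such subsets of $\{1,\dots,n\}$, where $r_k(n)$ is the size of a largest one. For $n$ outside a set of logarithmic density zero, there are at most $2^{(1-1/(20k))r_k(n)}$ of them. The same holds for every finite pattern in $\Z^d$. We also discuss maximal $H$-free graphs.
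\end{abstract}

\section{Introduction}

A \emph{pattern} is a set $X\subseteq\Z^d$ of finite size $k\ge3$ such that the coordinates of the differences $x-x'$, for $x,x'\in X$, have greatest common divisor $1$. A \emph{copy} of $X$ is a set $a+tX$ with $a\in\Z^d$ and $t\in\Z\setminus\{0\}$. A set is \emph{$X$-free} if it contains no copy of $X$. Thus $X=\{0,1,\dots,k-1\}$ gives $k$-term arithmetic progressions, and $X=\{(0,0),(1,0),(0,1)\}$ gives corners. Write $[n]:=\{1,\dots,n\}$. Let $r(n,X)$ be the largest size of an $X$-free subset of $[n]^d$, let $f(n,X)$ be the number of $X$-free subsets of $[n]^d$, and let $\fm(n,X)$ be the number of these that are maximal under inclusion.

Cameron and Erd\H{o}s~\cite{CE1,CE2} posed two counting problems for sum-free sets. The first was to show that $[n]$ has $O(2^{n/2})$ sum-free subsets, which was done by Green~\cite{Green} and Sapozhenko~\cite{Sap}. The second was to decide whether the maximal ones are exponentially fewer. \L uczak and Schoen~\cite{LS} showed that they are, and Wolfovitz~\cite{Wolf} improved their bound. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST1,BLST2} then proved that their number is $(C+o(1))2^{n/4}$, where $C$ depends on $n$ modulo $4$. There are related results for triangle-free graphs~\cite{BP} and for some other equations that are not translation-invariant~\cite{HT}. In all of these problems the extremal sets have positive density, and the sharp results rest on a description of their structure.

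For progressions no such description is available, and even the order of magnitude of $r(n,X)$ is unknown. Nevertheless, there has been progress on the analogue of the first problem. Balogh, Liu and Sharifzadeh~\cite{BLS} proved that $f(n,X)=2^{O(r(n,X))}$ for infinitely many $n$. Morris, Ortega and Ru\'e~\cite{MOR} recently proved this for all $n$, and obtained $2^{(1+o(1))r(n,X)}$ for infinitely many $n$ when $k\ge5$. In this paper we answer the analogue of the second problem (compare the concluding remarks of~\cite{BLS}), for every pattern.

\begin{theorem}\label{thm-main}
For every pattern $X$ there is $c>0$ such that, for all sufficiently large $n$,
$$2^{c\,r(n,X)}\le \fm(n,X)\le 2^{-c\,r(n,X)}f(n,X).$$
\end{theorem}

For most $n$ we obtain an explicit exponent. It shows that the subsets of a single largest $X$-free set already outnumber all the maximal $X$-free sets by an exponential factor.

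\begin{theorem}\label{thm-most}
Let $X$ be a pattern of size $k$. There is a set $\mathcal B\subseteq\mathbb N$, meeting only $O(\sqrt Y\log Y)$ of the intervals $(2^{y-1},2^y]$ with $y\in[Y]$, such that for all $n\notin\mathcal B$,
$$\fm(n,X)\le 2^{(1-\frac1{20k})r(n,X)}.$$
If $k=3$, then moreover $\fm(n,X)\le 2^{3r(n,X)/4}$ for all $n\notin\mathcal B$.
\end{theorem}

Both theorems rest on a general inequality. A hypergraph has \emph{rank at most $k$} if its edges are non-empty and have size at most $k$. A set of vertices is \emph{independent} if it contains no edge. Write $i(\cH)$ and $\mis(\cH)$ for the numbers of independent and of maximal independent sets in $\cH$. Write $i_m(\cH)$ and $\mis_m(\cH)$ for the numbers of those of size $m$.

\begin{theorem}\label{thm-ineq}
Let $k\ge2$ and $m\ge1$, and let $\cH$ be a finite hypergraph of rank at most $k$ with $\mu:=\mis_m(\cH)\ge1$. Then
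\begin{equation}\label{eq-levels}
i_{m-s}(\cH)\ge\binom ms\frac{\mu^{(m-s)/m}}{(k-1)^{s}}\qquad\text{for all }0\le s\le m.
\end{equation}
Consequently,
\begin{equation}\label{eq-ineq}
i(\cH)^{1/m}\ge\mis_m(\cH)^{1/m}+\frac1{k-1}.
\end{equation}
\end{theorem}

The number of vertices does not appear in Theorem~\ref{thm-ineq}, and this is why it applies to problems whose extremal sets have density zero. For $k=2$, equality holds for a disjoint union of $m$ cliques of equal order. For general $k$, take the complete $k$-uniform hypergraph on $t$ vertices and $m=k-1$. As $t\to\infty$, the difference $i^{1/m}-\mis_m^{1/m}$ tends to $(m!)^{-1/m}<e/(k-1)$, so the constant in~\eqref{eq-ineq} is optimal up to a factor $e$. When $\cH$ is a graph and $m$ is its independence number, \eqref{eq-levels} follows from an inequality of Fisher and Ryan~\cite{FR}.

Our results are less precise than the asymptotic formula known for sum-free sets. They determine $\log\fm(n,X)$ up to a constant factor and separate it from $\log f(n,X)$, but they do not identify the constant.

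Section~\ref{overview} outlines the argument. Section~\ref{tools} contains preliminary results and the proof of Theorem~\ref{thm-ineq}. Theorems~\ref{thm-main} and~\ref{thm-most} are proved in Section~\ref{proof}. Section~\ref{other} gives further applications and some open problems.

\section{Background and an overview of the proofs}\label{overview}

\subsection{Independence and containers}
The $X$-free subsets of $[n]^d$ are the independent sets of the hypergraph whose edges are the copies of $X$. The container method~\cite{BMS,ST} covers the independent sets of such a hypergraph by a small family of small sets, called \emph{containers}.

Write $r:=r(n,X)$. We use two families of $2^{\eps r}$ containers. The first exists for every $n$ and consists of sets of size $O(r)$. The second exists for most $n$ and consists of sets of size close to $r$. Results of this type underlie~\cite{BLS,MOR}. From those papers we take the idea of playing Behrend's construction~\cite{Beh} against the regularity of the function $r(n,X)$. Since we need both families for all $k\ge3$, we construct them in full, starting from a lemma of Campos and Samotij~\cite{CS}.

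\subsection{Lower bound construction}
Take a largest $X$-free set in a box that is smaller by a constant factor, dilate it, and replace each of its points by a translate of $X$. If the dilation factor is large enough, these translates are the only copies of $X$ in the resulting set. Deleting one point from each gives $k^{\Omega(r)}$ sets, no two of which extend to the same maximal $X$-free set.

\subsection{Counting maximal sets}
For sum-free sets, a removal lemma splits each container into a sum-free part and a negligible part. One then counts maximal independent sets in link graphs~\cite{Wolf,BLST1,BLST2}. No removal lemma is available at density $r/n^d$, so we compare maximal sets directly with their subsets.

A maximal independent set $M$ of size $m$ has $\binom ms$ subsets of size $m-s$, and the difficulty is that different sets $M$ may share them. However, every vertex outside $M$ is blocked by at most $k-1$ vertices of $M$. Deleting a small random part of $M$ therefore leaves most of these vertices blocked, and the deleted part can be recovered cheaply. The use of a blocking edge in a random order goes back to Paturi, Pudl\'ak and Zane~\cite{PPZ}. We measure the cost of recovery by comparing the successive conditional entropies of a randomly ordered maximal set, in the spirit of the entropy proof of Tur\'an's theorem by Chao and Yu~\cite{CY}.

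\section{Notation and preliminaries}\label{tools}

\subsection{Notation}
Logarithms and entropies are to base $2$. Shannon entropy is denoted by $\mathbb H$, and $h(\eta):=-\eta\log\eta-(1-\eta)\log(1-\eta)$. For $0<\eta\le1/2$ we use that $h(\eta)\ge\eta$, and that
\begin{equation}\label{eq-binom}
\text{a set of size at most $N$ has at most $2^{h(\eta)N}$ subsets of size at most $\eta N$.}
\end{equation}
For a finite set $W$, let $W_p$ be the random subset that contains each element independently with probability $p$.

Fix a pattern $X\subseteq\Z^d$ of size $k$, translated so that $0\in X$. Write $r(n):=r(n,X)$ and $\rho(n):=r(n)/n^d$. Let $\alpha(W)$ be the largest size of an $X$-free subset of $W$. The constants $C,C_1,C_2$ depend only on $X$. Note that a copy $a+tX$, as a set, determines $|t|$.

\subsection{The extremal function}

\begin{lemma}\label{lem-lift}
There is an integer $C_1\ge2$ with the following property. Let $Q\ge C_1b$ be an integer, and suppose that points $y_x\in[b]^d$ satisfy $y_x\equiv a+tx\pmod Q$ for all $x\in X$. Then there is an integer $t'\equiv t\pmod Q$ such that $y_x=y_0+t'x$ for all $x\in X$.
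\end{lemma}
\begin{proof}
Choose integers $u_{x,j}$ with $\sum_{x\in X}\sum_{j\le d}u_{x,j}x_j=1$, and put $U:=\sum|u_{x,j}|$. Set $t':=\sum u_{x,j}(y_x-y_0)_j$. Then $t'\equiv t\pmod Q$ and $|t'|\le Ub$. Every coordinate of $y_x-y_0-t'x$ is divisible by $Q$, and has absolute value less than $C_1b$ for $C_1:=1+U\max_{x\in X}\|x\|_\infty$. Hence it is zero.
\end{proof}

\begin{lemma}\label{lem-product}
Let $A\subseteq[a]^d$ be $X$-free, let $B\subseteq[b]^d$, and put $Q:=C_1b$. For $u\in A$ let $B_u:=Q(u-\mathbf 1)+B$, where $\mathbf 1:=(1,\dots,1)$. These are disjoint subsets of $[Qa]^d$, and every copy of $X$ in their union lies in a single $B_u$.
\end{lemma}
\begin{proof}
Suppose that $Q(u_x-\mathbf1)+y_x=z+tx$ for all $x\in X$, where $u_x\in A$ and $y_x\in B$. Lemma~\ref{lem-lift} gives $y_x=y_0+t'x$ with $t'\equiv t\pmod Q$. Hence $u_x=u_0+\frac{t-t'}Qx$. Since $A$ is $X$-free, $t=t'$, so all the $u_x$ coincide.
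\end{proof}

\begin{lemma}\label{lem-r}
There is a constant $C$ such that the following hold for all positive integers $\ell,m,n$.

(i) $r(\ell)\le\lceil\ell/m\rceil^dr(m)\le(\ell+m)^d\rho(m)$. In particular, $\rho(\ell)\le2^d\rho(m)$ if $m\le\ell$.

(ii) $\rho(n)\ge2^{-C\sqrt{\log n}}$.

(iii) $\rho(\lceil n/L\rceil)\le2^{C\sqrt{\log L}}\rho(n)$ for every real $L\ge2$.
\end{lemma}
\begin{proof}
For (i), cover $[\ell]^d$ by translates of $[m]^d$.

For (ii), choose an integer linear form $\phi$ taking distinct values at three points of $X$. Under $\phi$, every copy of $X$ yields a non-constant solution of one fixed equation $\lambda u+\lambda'w=(\lambda+\lambda')v$ with positive integers $\lambda,\lambda'$. Behrend's construction~\cite{Beh} (see~\cite{Ruzsa} for general coefficients) gives a set $B\subseteq[N]$ of size $N2^{-O(\sqrt{\log N})}$ with no such solution. Take $N=O(n)$ so that $\phi([n]^d)$ lies in an interval of $N$ integers. By averaging, the preimage of some translate of $B$ has density at least $|B|/(2N)$ in $[n]^d$. This preimage is $X$-free.

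For (iii), put $a:=\lceil n/L\rceil$ and $b:=\lceil L\rceil$. Lemma~\ref{lem-product} gives $r(C_1ab)\ge r(a)r(b)$. Since $C_1ab\ge n$, part (i) yields
$$C_1^{-d}\rho(a)\rho(b)\le\rho(C_1ab)\le2^d\rho(n).$$
Now apply (ii) to $\rho(b)$ and enlarge $C$.
\end{proof}

\subsection{Maximal independent sets in hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm-ineq}]
Let $M$ be a uniformly random maximal independent set of size $m$, and let $(v_1,\dots,v_m)$ be a uniformly random ordering of $M$. For $s\in[m]$ put
$$h_s:=\mathbb H(v_{m-s+1}\mid v_1,\dots,v_{m-s}),\qquad g_s:=h_s-\log s.$$
Thus $h_s$ is the entropy of the next vertex when $s$ vertices are still hidden. By the chain rule, $\sum_sh_s=\log(\mu\,m!)$, and so
\begin{equation}\label{eq-sum}
g_1+\dots+g_m=\log\mu.
\end{equation}

\begin{claim}\label{claim}
If $1\le t\le s\le m$, then $g_t\le g_s+\log(k-1)$.
\end{claim}

To prove the claim, put $F:=(v_1,\dots,v_{m-s})$, $D:=\{v_{m-t+1},\dots,v_m\}$ and $v:=v_{m-t+1}$. For a vertex $u$, let $q_F(u):=\P(v=u\mid F)$. The hidden vertices are exchangeable given $F$, so
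$$\E\log(1/q_F(v))=\mathbb H(v\mid F)=h_s.$$
Let $A$ be the set of vertices $u\notin M\setminus D$ for which $(M\setminus D)\cup\{u\}$ is independent. Then $v\in A$. Both $A$ and $F$ are determined by $(v_1,\dots,v_{m-t})$. Compare the conditional law of $v$ given this sequence with the probability distribution $q_F(\cdot)/q_F(A)$ on $A$. Gibbs' inequality, followed by Jensen's inequality, gives
\begin{equation}\label{eq-gibbs}
h_t\le\E\log\frac{q_F(A)}{q_F(v)}=h_s+\E\log q_F(A)\le h_s+\log\E\,q_F(A).
\end{equation}

Now condition on $M$ and $F$. This fixes the distribution $q_F$, while $D$ is a uniformly random $t$-subset of the $s$ vertices of $M$ that do not occur in $F$. Consider any vertex $u$.

If $u\in M$, then $u\in A$ only if $u\in D$, which has probability at most $t/s$.

If $u\notin M$, then by maximality there is an edge $e\ni u$ with $e\setminus\{u\}\subseteq M$. In this case $u\in A$ only if $D$ meets $e\setminus\{u\}$, which has probability at most $(k-1)t/s$.

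Summing against $q_F$ gives $\E\,q_F(A)\le(k-1)t/s$. With~\eqref{eq-gibbs}, this proves the claim.

\medskip
Inequality~\eqref{eq-levels} is trivial for $s=0$ and $s=m$, so let $0<s<m$. Let $a$ be the average of $g_1,\dots,g_s$, and let $b$ be the average of $g_{s+1},\dots,g_m$. Claim~\ref{claim} gives $a\le b+\log(k-1)$. By~\eqref{eq-sum},
$$\log\mu=sa+(m-s)b\le mb+s\log(k-1).$$
The sequence $(v_1,\dots,v_{m-s})$ is an ordering of an independent set. Hence
\begin{align*}
\log\big((m-s)!\,i_{m-s}(\cH)\big)&\ge\mathbb H(v_1,\dots,v_{m-s})=\sum_{j>s}h_j=\log\frac{m!}{s!}+(m-s)b\\
&\ge\log\frac{m!}{s!}+\frac{m-s}m\log\mu-s\log(k-1).
\end{align*}
This is~\eqref{eq-levels}. Summing over $s$ and using the binomial theorem gives~\eqref{eq-ineq}.
\end{proof}

It follows from~\eqref{eq-ineq} that, for every $Z\ge i(\cH)$ and every $m\ge1$,
\begin{equation}\label{eq-use}
\mis_m(\cH)\le Z\Big(1-\frac{Z^{-1/m}}{k-1}\Big)^m\le Z\exp\Big(-\frac mk\,Z^{-1/m}\Big).
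\end{equation}
We record two consequences. A bound of the same shape as the first also follows from the method of~\cite{PPZ}.

\begin{cor}\label{cor-mm}
If $\cH$ has $N$ vertices and rank at most $k$, then $\mis(\cH)\le(N+1)2^{(1-\frac1{17k})N}$.
\end{cor}
\begin{proof}
At most $2^{h(1/3)N}\le2^{0.92N}$ sets have size at most $N/3$. For $m>N/3$, apply~\eqref{eq-use} with $Z=2^N$ to get $\mis_m(\cH)\le2^Ne^{-N/(24k)}$. Finally, $(\log e)/24>1/17$.
\end{proof}

For $k=3$ we shall quote a better constant.

\begin{lemma}[Lonc and Truszczy\'nski~\cite{LT}]\label{lem-LT}
A $3$-uniform hypergraph on $N$ vertices has $O(1.671^N)$ maximal independent sets.
\end{lemma}

The second consequence converts containers of linear size into an exponential saving.

\begin{cor}\label{cor-rare}
For all $k\ge2$ and $K\ge1$ there are $c,r_0>0$ such that the following holds. Let $\cH$ have rank at most $k$ and independence number $r\ge r_0$. Suppose that there is a family of at most $2^{r/4}$ sets, each of size at most $Kr$, such that every independent set lies in one of them. Then $\mis(\cH)\le2^{-cr}i(\cH)$.
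\end{cor}
\begin{proof}
We have $2^r\le i(\cH)\le2^{(K+1)r}$. Choose $0<\gamma\le1/2$ with $Kh(\gamma/K)\le1/4$. By~\eqref{eq-binom}, the number of independent sets of size at most $\gamma r$ is at most $2^{r/2}\le2^{-r/2}i(\cH)$. For each $m$ with $\gamma r<m\le r$, inequality~\eqref{eq-use} with $Z=i(\cH)$ gives
$$\mis_m(\cH)\le i(\cH)\exp\Big(-\frac{\gamma r}{k}\,2^{-(K+1)/\gamma}\Big).$$
Summing over these at most $r$ values of $m$ proves the corollary.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-most}}\label{proof}

Call a finite set $W\subseteq\Z^d$ \emph{$(p,\delta)$-sparse} if
$$\E\,\alpha(W_p)\ge(1-\delta)p|W|.$$
The next lemma is a form of the hard-core container lemma of Campos and Samotij~\cite{CS}. We include the proof.

\begin{lemma}\label{lem-container}
Let $V\subseteq\Z^d$ be finite, and let $0<p\le1/2$ and $0<\delta<1$. For every $X$-free set $I\subseteq V$ there are a set $S\subseteq I$ with $|S|\le2p|V|/\delta$ and a $(p,\delta)$-sparse set $W\subseteq V$ such that $I\subseteq S\cup W$. Moreover, $W$ is determined by $S$, $V$, $p$ and $\delta$.
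\end{lemma}
\begin{proof}
For $S\subseteq V$, let $\pi(S)$ be the probability that $S\cup V_p$ is $X$-free. Choose a maximal set $S\subseteq I$ with $\pi(S)\le(1-\delta)^{|S|}$. One exists, because the empty set satisfies this inequality. Since $S$ is $X$-free, $\pi(S)\ge(1-p)^{|V|}\ge e^{-2p|V|}$. Hence $|S|\le2p|V|/\delta$. Put
$$W:=\{v\in V\setminus S:\ \pi(S\cup\{v\})>(1-\delta)^{|S|+1}\}.$$
By the maximality of $S$, we have $I\setminus S\subseteq W$.

Let $J$ have the law of $V_p$ conditioned on $S\cup V_p$ being $X$-free. Every $v\in W$ satisfies
$$\P(v\in J)=\frac{p\,\pi(S\cup\{v\})}{\pi(S)}\ge(1-\delta)p.$$
The conditioning event is decreasing, and $\alpha(V_p\cap W)$ is an increasing function of $V_p$. Harris's inequality~\cite{Har} therefore gives
$$\E\,\alpha(W_p)\ge\E\,\alpha(J\cap W)=\E|J\cap W|\ge(1-\delta)p|W|.\qedhere$$
\end{proof}

To show that large sets are not sparse, we use the following criterion.

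\begin{lemma}\label{lem-match}
Let $\cM$ be a random family of pairwise disjoint copies of $X$ in $W$. Suppose that $|\cM|\ge\theta|W|$ always holds, and that each copy belongs to $\cM$ with probability at most $p^{k-1}$. Then
$$\E\,\alpha(W_p)\le\Big(1-\frac{\theta}{4k^4}\Big)p|W|.$$
\end{lemma}
\begin{proof}
For each copy $e\subseteq W$, put $w(e):=\P(e\in\cM)$. Then $\sum_ew(e)\ge\theta|W|$, and $\sum_{e\ni v}w(e)\le1$ for every point $v$. Let $\gamma:=1/(2k^4)$. Mark each copy $e$ with probability $\gamma w(e)p^{1-k}\le\gamma$, independently of the other copies and of $W_p$. Call a copy \emph{live} if it is marked and lies in $W_p$. So $e$ is live with probability $\gamma pw(e)$.

Condition on $e$ being live. A copy $e'$ with $|e\cap e'|=1$ is then live with probability $\gamma w(e')$, and these probabilities sum to at most $\gamma k$. A copy is determined by the positions of two given points of $X$. Hence at most $k^4/2$ other copies meet $e$ in two or more points, and each is live with probability at most $\gamma$. Since $\gamma(k+k^4/2)\le1/2$, with probability at least $1/2$ no other live copy meets $e$.

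Thus the expected number of live copies that meet no other live copy is at least $\gamma p\theta|W|/2$. These copies are disjoint, and an $X$-free subset of $W_p$ omits a point from each of them.
\end{proof}

\subsection{All values of $n$}
Put $\delta_0:=1/(10k^5)$.

\begin{lemma}\label{lem-all}
There is a constant $C_2>0$ such that, for all $n,j\ge1$, every $(2^{-j},\delta_0)$-sparse set $W\subseteq[n]^d$ has size at most $K_jr(n)$, where $K_j:=2^{C_2\sqrt j}$.
\end{lemma}
\begin{proof}
Put $p:=2^{-j}$, $L:=2p^{1-k}$ and $b:=\lceil n/L\rceil$. Choose a prime $P$ with $C_1n\le P\le2C_1n$, and a uniformly random non-zero residue $\lambda$ modulo $P$. Map $W$ injectively into $[P]^d$ by $y\mapsto\lambda y \bmod P$.

Partition $[P]^d$ into $\lceil P/b\rceil^d$ boxes with sides of length at most $b$. In each box, choose a maximal family of disjoint copies of $X$ in the image of $W$. The points left over in a box form an $X$-free set. By Lemma~\ref{lem-r}, and since $\log L\le jk$, the total number of points left over is at most
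$$\lceil P/b\rceil^dr(b)\le(3C_1n)^d\rho(b)\le(3C_1)^d2^{C\sqrt{jk}}r(n)\le\tfrac12K_jr(n),$$
provided that $C_2$ is large enough.

Each chosen copy has the form $z+sX$ with $0<|s|<b$. By Lemma~\ref{lem-lift}, applied with modulus $P$ in the box $[n]^d$, its preimage is a copy $a+tX\subseteq W$ with $\lambda t\equiv s\pmod P$. Let $\cM$ be the family of these preimages. For a fixed copy $a+tX\subseteq[n]^d$ we have $0<|t|<P$, so $\lambda t$ is a uniformly random non-zero residue. This copy therefore belongs to $\cM$ with probability at most
$$\frac{2(b-1)}{P-1}\le\frac2L=p^{k-1}.$$
If $|W|>K_jr(n)$, then $|\cM|\ge|W|/(2k)$. Lemma~\ref{lem-match} then gives $\E\,\alpha(W_p)\le(1-1/(8k^5))p|W|$, so $W$ is not $(p,\delta_0)$-sparse.
\end{proof}

\begin{prop}\label{prop-all}
For every $\eps>0$ there is $K=K(\eps,X)\ge1$ such that the following holds for all $n$. There is a family of at most $2^{\eps r(n)}$ subsets of $[n]^d$, each of size at most $Kr(n)$, such that every $X$-free subset of $[n]^d$ lies in one of them.
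\end{prop}
\begin{proof}
Write $r:=r(n)$ and $\eta_j:=2^{1-j}/\delta_0$. The numbers $h(\eta_j)$ decay exponentially, while $K_j=2^{O(\sqrt j)}$. So we may fix $j_0$, independent of $n$, such that $\eta_{j_0}\le1/2$ and
$$\sum_{j\ge j_0}h(\eta_j)K_{j+1}\le\eps.$$
Choose $J\ge j_0$ with $K_{J+1}r\ge n^d$, and put $V_{J+1}:=[n]^d$.

Let $I\subseteq[n]^d$ be $X$-free. For $j=J,J-1,\dots,j_0$ in turn, suppose that $V_{j+1}$ has been defined and that $|V_{j+1}|\le K_{j+1}r$. Apply Lemma~\ref{lem-container} to $I\cap V_{j+1}\subseteq V_{j+1}$, with $p=2^{-j}$ and $\delta=\delta_0$. This gives a set $S_j$ with $|S_j|\le\eta_jK_{j+1}r$ and a $(2^{-j},\delta_0)$-sparse set $V_j$, such that $I\cap V_{j+1}\subseteq S_j\cup V_j$. Lemma~\ref{lem-all} gives $|V_j|\le K_jr$, so the process can continue.

The set $V_{j_0}\cup\bigcup_jS_j$ contains $I$ and has size at most $(K_{j_0}+\eps)r$. It is determined by the sequence $(S_J,\dots,S_{j_0})$. Given the earlier terms of this sequence, \eqref{eq-binom} shows that there are at most $2^{h(\eta_j)K_{j+1}r}$ choices for $S_j$. Hence there are at most $2^{\eps r}$ sequences in total.
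\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Note that $r(n)\to\infty$, by Lemma~\ref{lem-r}(ii). The upper bound follows from Proposition~\ref{prop-all} with $\eps=1/4$, together with Corollary~\ref{cor-rare}.

For the lower bound, let $B\subseteq[b]^d$ be a translate of $X$, where $b$ depends only on $X$. Put $Q:=C_1b$, and let $A$ be a largest $X$-free subset of $[\lfloor n/Q\rfloor]^d$. By Lemma~\ref{lem-r}(i), $|A|\ge r(n)/(2Q)^d$ for $n\ge Q$. Let $U\subseteq[n]^d$ be the union of the sets $B_u$ from Lemma~\ref{lem-product}. The sets $B_u$ are the only copies of $X$ in $U$. So deleting one point from each of them gives $k^{|A|}$ distinct sets, each maximal among the $X$-free subsets of $U$.

Extend each of these sets to a maximal $X$-free subset of $[n]^d$. No point of $U$ is added in doing so, and hence the extensions are distinct. Therefore $\fm(n,X)\ge k^{r(n)/(2Q)^d}$.
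\end{proof}

\subsection{Most values of $n$}
For real $x\ge1$, put $\psi(x):=\min\{\rho(m):1\le m\le x\}$, and put $\psi(x):=1$ for $x<1$. The function $\psi$ is non-increasing, and $\psi(n)\le\rho(n)$. Lemma~\ref{lem-r}(i) gives
\begin{equation}\label{eq-psi}
r(\ell)\le(\ell+x)^d\psi(x)\qquad\text{for all }\ell\in\mathbb N\text{ and }x\ge1.
\end{equation}
Call $n\ge2$ \emph{$\eps$-regular} if $\psi(n/\log^4n)\le(1+\eps)\psi(n)$.

\begin{lemma}\label{lem-regular}
Fix $\eps>0$. Only $O(\sqrt Y\log Y)$ of the intervals $(2^{y-1},2^y]$ with $y\in[Y]$ contain an integer that is not $\eps$-regular.
\end{lemma}
\begin{proof}
For $y\in\Z$, put $u(y):=-\log\psi(2^y)$. This function is non-decreasing and vanishes for $y\le0$. By Lemma~\ref{lem-r}(ii), $u(Y)\le C\sqrt Y$. Let $\Delta:=\lceil4\log Y\rceil+1$.

Suppose that $y\in[Y]$ and that $n\in(2^{y-1},2^y]$ is not $\eps$-regular. Then $n/\log^4n\ge2^{y-\Delta}$, and so $u(y)-u(y-\Delta)>\log(1+\eps)$. The differences $u(y)-u(y-\Delta)$ are non-negative, and their sum over $y\in[Y]$ is at most $\Delta u(Y)=O(\sqrt Y\log Y)$. The lemma follows.
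\end{proof}

\begin{prop}\label{prop-most}
Let $0<\eps<1$, and let $n$ be sufficiently large and $\eps$-regular. There is a family of at most $2^{2\eps r(n)}$ subsets of $[n]^d$, each of size at most $(1+4\eps)r(n)$, such that every $X$-free subset of $[n]^d$ lies in one of them.
\end{prop}
\begin{proof}
Write $r:=r(n)$, let $K$ be as in Proposition~\ref{prop-all}, and put $\delta:=\eps/(20k^5)$. Fix $p>0$, independent of $n$, such that $2p/\delta\le1/2$ and $Kh(2p/\delta)\le\eps$.

We first show that no set $W\subseteq[n]^d$ with $|W|\ge(1+3\eps)r$ is $(p,\delta)$-sparse. Let $q$ be a uniformly random prime with $q\le\log^3n$. Let $\cM$ be a maximal family of disjoint copies $a+tX\subseteq W$ with $q\mid t$. In each of the $q^d$ residue classes modulo $q$, the points left over form, after rescaling, an $X$-free subset of $[\lceil n/q\rceil]^d$. Apply~\eqref{eq-psi} with $x:=n/\log^4n$. Since $q+qx=o(n)$ and $n$ is $\eps$-regular, the total number of points left over is at most
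$$q^dr(\lceil n/q\rceil)\le(n+q+qx)^d\psi(x)\le(1+2\eps)r.$$
Hence $|\cM|\ge\eps|W|/(4k)$.

For a fixed copy $a+tX\subseteq[n]^d$, the integer $t$ has at most $\log n$ prime factors. For large $n$ there are at least $\log^2n$ choices for $q$. So this copy lies in $\cM$ with probability at most $1/\log n\le p^{k-1}$. Lemma~\ref{lem-match} gives $\E\,\alpha(W_p)\le(1-\eps/(16k^5))p|W|$, so $W$ is not $(p,\delta)$-sparse.

Now apply Lemma~\ref{lem-container}, with these values of $p$ and $\delta$, inside each set $V$ of the family from Proposition~\ref{prop-all}. For each $V$ there are at most $2^{\eps r}$ choices for $S$, by~\eqref{eq-binom}. Each resulting set $S\cup W$ has size at most $\eps r+(1+3\eps)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-most}]
Put $\eps:=1/(1000k)$. Let $\mathcal B$ consist of the integers that are not $\eps$-regular, together with all $n$ below a sufficiently large constant. By Lemma~\ref{lem-regular}, $\mathcal B$ has the required form.

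Let $n\notin\mathcal B$ and write $r:=r(n)$. A maximal $X$-free subset of $[n]^d$ lies in one of the containers from Proposition~\ref{prop-most}. It is then a maximal independent set of the hypergraph formed by the copies of $X$ in that container. Corollary~\ref{cor-mm} gives
$$\log\fm(n,X)\le2\eps r+\Big(1-\frac1{17k}\Big)(1+4\eps)r+\log(2r+1)\le\Big(1-\frac1{20k}\Big)r,$$
because $\frac1{17}-\frac6{1000}>\frac1{20}$ and $n$ is large. When $k=3$, use Lemma~\ref{lem-LT} instead. Since $\log1.671<0.741$, we obtain
$$\log\fm(n,X)\le2\eps r+0.741(1+4\eps)r+O(1)\le3r/4.\qedhere$$
\end{proof}

\section{Maximal sets in other settings}\label{other}

When the independence number is linear in the number of vertices, the whole vertex set can serve as the only container in Corollary~\ref{cor-rare}.

\begin{prop}\label{prop-dense}
For all $k\ge2$ and $\gamma>0$ there is $c>0$ such that the following holds for all large $N$. If $\cH$ has $N$ vertices, rank at most $k$ and an independent set of size at least $\gamma N$, then $\mis(\cH)\le2^{-cN}i(\cH)$.
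\end{prop}

For sum-free subsets of $[n]$, this answers the original question of Cameron and Erd\H{o}s with no use of additive structure. By Erd\H{o}s~\cite{Erd}, every set of $N$ non-zero integers has a sum-free subset of size at least $N/3$. So the conclusion also holds for the sum-free subsets of \emph{any} large finite set of non-zero integers.

For a graph $H$, let $f(n,H)$ and $\fm(n,H)$ be the numbers of $H$-free and of edge-maximal $H$-free graphs on $[n]$. Let $\ex(n,H)$ be the largest number of edges in an $H$-free graph on $[n]$. These graphs are the independent sets of a hypergraph of rank $e(H)$ whose vertices are the edges of $K_n$.

We need one result of Morris and Saxton~\cite{MS}. For all $\ell\ge2$ and $\delta>0$ there is $K$ such that, for large $n$, there is a family of at most $2^{\delta n^{1+1/\ell}}$ graphs on $[n]$, each with at most $Kn^{1+1/\ell}$ edges, such that every $C_{2\ell}$-free graph on $[n]$ is a subgraph of one of them.

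\begin{prop}\label{prop-graphs}
Let $H$ be a graph containing a cycle. There is $c>0$ such that the following hold for all large $n$.

(i) $\fm(n,H)\le2^{-n^c}f(n,H)$.

(ii) If $H$ is not bipartite, or if $H\in\{C_4,C_6,C_{10}\}$, then $\fm(n,H)\le2^{-c\,\ex(n,H)}f(n,H)$.
\end{prop}
\begin{proof}
(i) Put $k:=e(H)$ and $r:=\ex(n,H)$. The existence of dense graphs of large girth gives $r\ge n^{1+\gamma}$ for some $\gamma=\gamma(H)>0$ and all large $n$ (see~\cite{FS}). Let $m_0:=r/(4\log n)$. The number of graphs with at most $m_0$ edges is at most $n^{2m_0}=2^{r/2}\le2^{-r/2}f(n,H)$.

Let $m>m_0$, and suppose that there are $\mu\ge1$ maximal $H$-free graphs with $m$ edges. Then $\mu^{1/m}\le e\binom n2/m\le2n^2/m$. Theorem~\ref{thm-ineq} gives
$$f(n,H)\ge\mu\Big(1+\frac m{2kn^2}\Big)^m\ge\mu\,2^{m_0^2/(2kn^2)}\ge\mu\,2^{n^{2\gamma-o(1)}}.$$
Summing over the fewer than $n^2$ values of $m$ proves (i).

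(ii) If $H$ is not bipartite, then $\ex(n,H)\ge\lfloor n^2/4\rfloor$ and Proposition~\ref{prop-dense} applies. For $\ell\in\{2,3,5\}$ it is known that $\ex(n,C_{2\ell})=\Theta(n^{1+1/\ell})$ (see~\cite{FS}). So the theorem of Morris and Saxton, with $\delta$ small, supplies the hypothesis of Corollary~\ref{cor-rare}.
\end{proof}

Some condition like the one in Corollary~\ref{cor-rare} is necessary. Every hypergraph with independence number $r$ satisfies $i(\cH)\le2^r\mis(\cH)$. Hence $\mis(\cH)=i(\cH)^{1-o(1)}$ whenever $r=o(\log i(\cH))$.

We finish with two questions. For sum-free subsets of $[n]$ and for triangle-free graphs, maximality halves the exponent~\cite{BLST1,BP}. For three-term progressions we may take $B=\{1,2,3\}$ and $Q=5$ in the lower bound construction, which gives $\fm\ge3^{r(\lfloor n/5\rfloor)}$. So for $n\notin\mathcal B$ large, the ratio $\log\fm/r(n)$ lies between $0.31$ and $0.75$.

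\begin{ques}
Does $\log\fm(n,X)/r(n,X)$ converge, at least outside a set of logarithmic density zero? For $k$-term progressions, does the limit tend to $1$ as $k\to\infty$?
\end{ques}

\begin{ques}
Can the constant $1/(k-1)$ in~\eqref{eq-ineq} be replaced by $((k-1)!)^{-1/(k-1)}$? Complete hypergraphs show that this would be best possible.
\end{ques}

\end{document}
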